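# Nearly Tight Lower Bounds for Deterministic Gossip and Rumor Spreading

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove lower bounds for gossip algorithms, in which every node of a network calls one neighbor per round.

Haeupler [SODA'13] gave a deterministic gossip algorithm that delivers every rumor to all neighbors of its origin in $O(\log^2 n)$ rounds, using messages of about $n$ bits. He conjectured that this running time is optimal for deterministic algorithms and asked whether the messages can be shortened.

We show that $\Omega(\log^2 n/(\log\log n)^4)$ rounds are needed by every deterministic algorithm that, like his, cannot tell apart the neighbors it has not heard from. This holds for a single rumor on a network of logarithmic diameter. It remains true if messages are unbounded, the topology is known, and every node makes $n^{0.99}$ calls per round.

We also show that every deterministic algorithm, however it uses identifiers, needs messages of $\Omega(n/T^4)-O(\log n)$ bits to spread a single rumor over two hops in $T$ rounds. Polylogarithmic time therefore requires messages of nearly linear size.

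## 1 Introduction

In a gossip algorithm each node calls one neighbor per round and the two exchange messages. The basic task is to spread rumors, either to all nodes (*global broadcast*) or to all nodes within distance $k$ of their origin (*$k$-local broadcast*).

Calling a random neighbor is slow on networks with bottlenecks. Censor-Hillel et al. [4] overcame this with a randomized algorithm that solves $1$-local broadcast on every $n$-node network in $O(\log^3 n)$ rounds. Haeupler [8] then found that no randomness is needed. In his algorithm a node links to an arbitrary neighbor it has not heard from, exchanges rumors over its links, and repeats. This solves $k$-local broadcast in $O(k\log n+\log^2 n)$ rounds, and hence global broadcast in $O(D\log n+\log^2 n)$ rounds on networks of diameter $D$.

His paper closes with questions about the two costs of this algorithm. Is the $\log^2 n$ term necessary for deterministic algorithms? And can a sparse spanner be discovered with much shorter messages? He expected both costs to be inherent.

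### 1.1 Our Results

Haeupler's algorithm uses the identifier of a neighbor only to recognize that neighbor's rumor when it arrives. Until then the neighbor is an anonymous port. We call algorithms with this property *blind*; Section 2 has the definition.

**Theorem 1.1.** *Let $c\ge1$ and let $N=\log(n/c)$ be at least a sufficiently large constant. There is an $n$-node network of diameter at most $2\log n$ with adjacent nodes $u,v$ such that the following holds. For every deterministic blind algorithm that makes at most $c$ calls per node and round, there is a port numbering under which $v$ needs $\Omega(N^2/\log^4N)$ rounds to hear from $u$.*

**Corollary 1.2.** *For deterministic blind gossip algorithms, the round complexity of $1$-local broadcast is between $\Omega(\log^2n/(\log\log n)^4)$ and $O(\log^2n)$. The same holds for global broadcast on networks of diameter at most $2\log n$.*

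Up to the $\log\log n$ factors, this proves Haeupler's conjecture for algorithms that use identifiers as his paper does. To our knowledge no superlogarithmic lower bound was known. We do not prove the conjecture for all deterministic algorithms. Our second result, however, covers all of them, and shows that any competitor must use messages of nearly linear size.

**Theorem 1.3.** *There is a constant $\gamma>0$ such that the following holds whenever $B+\log n\le\gamma n/T^4$. For every deterministic gossip algorithm with $B$-bit messages there is a connected network with identifiers $1,\dots,n$ in which the edges called during the first $T$ rounds contain no path from the source to some node at distance two from it.*

**Corollary 1.4.** *A deterministic gossip algorithm that spreads one rumor over two hops in polylogarithmic time needs messages of $n/\mathrm{polylog}\,n$ bits. So does one that finds, in polylogarithmic time, a spanner of any stretch in which each node selects polylogarithmically many edges.*

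The second claim follows by letting each node call its selected edges at the end. Both claims are tight up to polylogarithmic factors, since the identifier sets sent in [8] fit into $n$ bits. For $O(\log n)$-bit messages, Theorem 1.3 gives a bound of $\Omega((n/\log n)^{1/4})$ rounds.

### 1.2 Related Work

The edges used by a fast local broadcast form a sparse spanner [4, 8]. Lower bounds on the stretch of sparse spanners therefore give $\Omega(\log n/\log\log n)$ rounds. The binomial trees of [8], or the hypercube, can keep a blind algorithm occupied for $\log n$ rounds. The hypercube plays the same role for parallel greedy spanners [9]. Randomized algorithms that may send $n^{1+\varepsilon}$ messages in total can simulate a round of local communication in constant time [3].

With polylogarithmic messages, randomized gossip solves global broadcast in $\tilde O(\sqrt{nD})$ rounds [7], recently improved to $\tilde O(D+\sqrt n)$ [5]. These algorithms use graph sketches, as do the message-efficient constructions in [10, 11]. Sketches compute on identifiers and so escape the classical lower bound for comparison-based algorithms [2]. Robinson [12] proved that constructing a sparse $(2t-1)$-spanner by gossip with small messages takes $\tilde\Omega(n^{1/2t}/t^2)$ rounds. This says nothing at logarithmic stretch.

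Our first proof starts from the binomial trees of [8]. It uses the standard technique of fixing ports adaptively and a Gilbert–Varshamov type argument. Our second proof hides edges in a chain of dense layers. This idea comes from work on spanner sketches by Filtser, Kapralov and Nouri [6] and by Assadi, Kapralov and Yu [1]. The latter analyze Gaussian sketches through effective resistances. Our analysis is Fourier-analytic and applies to arbitrary interactive deterministic algorithms.

**Organization.** Section 2 defines the model. Section 3 identifies a property of networks that makes every blind algorithm slow. Section 4 constructs small networks with this property and proves Theorem 1.1. Section 5, which is independent of Sections 3 and 4, proves Theorem 1.3.

## 2 Gossip Algorithms and Blind Algorithms

**Network.** The network is a simple undirected graph on $n$ nodes with distinct identifiers. Logarithms are binary.

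**Communication.** Rounds are numbered $0,1,2,\dots$. In each round a node calls at most one neighbor, or at most $c$ neighbors in Theorem 1.1. It may be called by any number of neighbors. A call carries one message in each direction. Each message is determined by the edge and by the sender's state at the start of the round. Computation is unrestricted. A node $v$ has *heard from* $u$ if $u=v$ or a chain of calls in strictly increasing rounds leads from $u$ to $v$.

**Initial Knowledge.** In Theorem 1.3, a node knows $n$, its own identifier and those of its neighbors, and it calls neighbors by identifier. In Theorem 1.1 we use the following model.

**Definition 2.1 (Blind Algorithm).** Each node $v$ reaches its neighbors through ports $1,\dots,\deg(v)$, which an adversary assigns to its edges. Initially the nodes know the entire network, including all identifiers, but not the port numbering. After each round, $v$ is told which nodes it has heard from. It is also told the port numbers at both ends of every edge between two such nodes. Messages are arbitrary.

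The algorithms of [8] are blind. They only need to know through which ports a neighbor with a known rumor is reached, and they can break all ties by port number.

## 3 Keeping a Blind Algorithm Busy

In this section we describe networks on which an adversary can answer every call to a new neighbor without letting the algorithm get ahead.

Give every node a *label* in $\{0,\dots,T+1\}$. An edge between labels $i<j$ has *time* $i$. An edge between equal labels has time $-1$. Paths may repeat nodes. A *temporal path* is a path whose edges are crossed in strictly increasing rounds, none of them earlier than its time.

**Definition 3.1.** A labeled graph is a *$(T,c)$-trap* if it has an edge of time $T$ and satisfies the following two conditions.

- **Busy:** For $0\le t<T$, every node with an edge of time at least $t$ has at least $c$ edges of time exactly $t$.
- **Isolated:** For $0\le t\le T$, no temporal path that ends before round $t$ joins two different labels that are both at least $t$.

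**Lemma 3.2.** *Consider a $(T,c)$-trap and a deterministic blind algorithm with at most $c$ calls per node and round. There is a port numbering under which the endpoints of the edges of time $T$ have not heard from each other after $T$ rounds.*

The adversary fixes the ports as late as possible:

```
Adversary

fix the ports of all edges of time -1 arbitrarily
FOR t = 0 to T-1, at every node v:
    assign the unfixed ports that v calls in round t to edges of time t
    give the other edges of time t arbitrary unfixed ports
fix the remaining ports arbitrarily
```

*Proof of Lemma 3.2.* We maintain the following invariant at the start of round $t$. Exactly the edges of time less than $t$ have fixed ports. However the numbering is completed, every call in a round $a<t$ uses an edge of time at most $a$. This holds for $t=0$.

Suppose it holds for some $t<T$, and let $v$ be a node with an unfixed port. Then $v$ has label at least $t$. We claim that its state at the start of round $t$ is the same for all completions.

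For $a\le t$, call $(u,a)$ *relevant* if $u=v$ or a temporal path leads from $u$ to $v$ within rounds $a,\dots,t-1$. Let $K$ be the set of nodes $u$ for which $(u,0)$ is relevant. By isolation, the label of $v$ is the only label in $K$ that is at least $t$. Hence every edge inside $K$ has time less than $t$ and fixed ports.

We show by induction on $a$ that, for relevant $(u,a)$, the state of $u$ at the start of round $a$ does not depend on the completion. This is true of initial states. If $(u,a+1)$ is relevant, then so is $(u,a)$, and so is $(u',a)$ for every $u'$ joined to $u$ by an edge of time at most $a$. These nodes are the only possible partners of $u$ in round $a$, and the edges to them have fixed ports. So in every completion $u$ takes part in the same calls, receives the same messages and hears from the same nodes. Those nodes lie in $K$, so $u$ is also told the same port numbers. This proves the claim.

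The ports that $v$ calls in round $t$ are therefore determined. At most $c$ of them are unfixed, and $v$ has at least $c$ edges of time $t$. The adversary can thus make its assignment, which restores the invariant.

After $T$ rounds, every chain of calls is a temporal path ending before round $T$. By isolation, no such chain joins labels $T$ and $T+1$. ∎

## 4 Small Traps

The binomial tree gives a trap with about $2^T$ nodes: a node of label $j$ gets a private child of every label $i<j$. In this section we reduce the size to $2^{\tilde O(\sqrt T)}$.

**Lemma 4.1.** *For every $h\ge3$ and $r=2^h$ there is an $(r^2,1)$-trap with at most $2^{5h^2r}$ nodes and diameter at most $10h^2r$.*

To save nodes, many parents have to share a child. Sharing creates paths between different labels. However, labels $j<j'$ have to be kept apart only until round $j$, so these paths are harmless if they are long enough.

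We keep labels apart by storing the parent's label in a *register* of the child. If the two labels are close, the register has to resist only short paths. The space for such registers can be reused. We restrict the nodes that continue to an error-correcting code, which makes all old paths between them long.

### 4.1 Reusable Registers

Let $T=r^2$. Split the rounds $0,\dots,T-1$ into $r$ *phases* of $r$ rounds, numbered $0,\dots,r-1$. For $1\le s\le h$, also split them into consecutive *windows of level $s$*, each of $2^s$ rounds. The windows of level $h$ are thus the phases. We write $Q^-$ and $Q^+$ for the left and right half of a window $Q$. Let $V=\mathbb F_2^{4hr}$.

**Lemma 4.2.** *Fix a level. One can assign to each of its windows $Q$ subspaces $U_Q\subseteq W_Q\subseteq V$ and a linear map $\rho_Q:W_Q\to\mathbb F_2^h$ such that:*

1. *$W_Q\subseteq W_{Q'}$ whenever $Q'$ is earlier than $Q$.*
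2. *$\rho_Q$ maps $U_Q$ bijectively onto $\mathbb F_2^h$.*
3. *$\rho_Q(x)=0$ whenever $x\in W_Q$ is a sum of at most $|Q|$ vectors, each of which is a unit vector or lies in $U_{Q'}$ for an earlier window $Q'$.*

*Proof.* Let $\ell$ be the window length. Group the $r^2/\ell$ windows into $r/\ell$ blocks of $r$ consecutive windows. We process the blocks in order and maintain a subspace $W$, initially $V$.

At the start of a block, call a vector *old* if it is zero, a unit vector, or an element of $U_{Q'}$ for a window $Q'$ of an earlier block. There are at most $1+4hr+r^3/2\le r^3$ old vectors. So the set $\Sigma$ of sums of $\ell$ old vectors has size at most $2^{3h\ell}$.

A random hyperplane of $W$ contains a given nonzero vector with probability less than $1/2$. Hence some hyperplane contains at most half of the nonzero elements of $\Sigma\cap W$. After replacing $W$ by such a hyperplane $3h\ell$ times, we have $\Sigma\cap W=\{0\}$. Over all blocks this costs $3hr$ dimensions, so $\dim W\ge hr$ throughout.

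Set $W_Q=W$ for the $r$ windows of the block. Choose their spaces $U_Q$ to be linearly independent $h$-dimensional subspaces of $W$. Let $\rho_Q$ be bijective on $U_Q$ and zero on the other $r-1$ subspaces. Properties 1 and 2 hold.

For property 3, write $x=x'+x''$, where $x'\in\Sigma$ collects the old summands and $x''$ collects those from earlier windows of the same block. Both $x$ and $x''$ lie in $W$. Hence $x'\in\Sigma\cap W$, so $x'=0$. Therefore $\rho_Q(x)=\rho_Q(x'')=0$. ∎

For a window $Q$ and a label $j>\max Q^-$, define $\mathrm{code}_Q(j)\in\mathbb F_2^h$ as follows. The at most $r/2$ labels in $Q^+$ get distinct nonzero codes. All labels beyond $Q$ get code $0$.

### 4.2 The Construction

**Nodes.** A node is a triple $(j,z,x)$, where:

- $j\in\{0,\dots,T+1\}$ is its label;
- $z=(z_0,\dots,z_{r-1})$, and each $z_p$ is a label beyond phase $p$, that is, $(p+1)r\le z_p\le T+1$;
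- $x=(x_1,\dots,x_h)\in V^h$ has one component for each level.

The node is *alive in round $i$*, for $0\le i<T$, if for every level $s$ we have $x_s\in W_Q$, where $Q$ is the window of level $s$ containing $i$. By Lemma 4.2(1), a node alive in some round is alive in all earlier rounds.

**Edges of time $-1$.** We join two nodes if they differ in a single bit of $x$ and agree otherwise.

**Edges of time $i$, for $0\le i<T$.** Every node $(j,z,x)$ with $j>i$ that is alive in round $i$ is joined to its *child* $(i,z',x')$. The child is obtained from $z$ and $x$ by the following changes.

- Let $p$ be the phase containing $i$. If $j$ lies beyond phase $p$, set $z'_p=j$.
- For every level $s$, let $Q$ be the window of level $s$ containing $i$. If $i\in Q^-$ and $j\notin Q^-$, let $x'_s$ be the unique element of $x_s+U_Q$ with $\rho_Q(x'_s)=\mathrm{code}_Q(j)$.

Since $U_Q\subseteq W_Q$, the child is alive in round $i$.

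**Edges of time $T$.** Among the nodes alive in round $T-1$, we join every node of label $T$ to every node of label $T+1$.

### 4.3 Proofs

The next lemma is the heart of the analysis.

**Lemma 4.3.**

*(a) For $0\le p\le r$, no path that uses only edges of time less than $pr$ joins two different labels that are both at least $pr$.*

*(b) Let $J$ be a phase or a half of a window. No temporal path that uses only edges of time less than $\min J$ and ends by round $\max J$ joins two different labels that are both at least $\min J$.*

*Proof.* We use induction on $p$ for (a) and on decreasing $|J|$ for (b). Part (a) holds for $p=0$, because edges of time $-1$ preserve the label. Part (a) implies (b) for phases. Part (b) for a window $Q$ implies (b) for $Q^-$. It remains to pass from $p$ to $p+1$ in (a), and from $Q$ to $Q^+$ in (b).

We treat these two steps together. Let $I$ be phase $p$ in the first case and $Q^-$ in the second. Take a shortest counterexample $P$. Its edges have times at most $\max I$, and its ends have labels $j\ne j'$ that exceed $\max I$. All inner nodes have labels at most $\max I$, since otherwise one of the two parts of $P$ at such a node would be a shorter counterexample.

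The induction hypothesis applies to every subpath of $P$ that has no edge with time in $I$. In particular, $P$ contains such an edge. The part of $P$ before the first such edge ends at a node of label at least $\min I$. By the hypothesis this node has label $j$, so it is not an inner node. Thus the first edge of $P$ has its time in $I$. The same argument applies to the last edge.

Let $y$ and $y'$ be the first and last inner nodes of $P$. They have labels in $I$, and they are children of nodes with labels $j$ and $j'$, respectively. Let $p$ denote the phase containing $I$.

*Case 1: both $j$ and $j'$ lie beyond phase $p$.* This is always the case in (a). The coordinate $z_p$ equals $j$ at $y$ and $j'$ at $y'$. But an edge changes $z_p$ only if one of its endpoints has a label beyond phase $p$, and no inner node has such a label. Hence $j=j'$, a contradiction.

*Case 2: $\min(j,j')$ lies in phase $p$.* We are then in (b). Let $R$ be the smallest window containing $Q^-$ and $\min(j,j')$, and let $s$ be its level. Then $Q\subseteq R$, $Q^-\subseteq R^-$ and $\min(j,j')\in R^+$. By construction, the level-$s$ components of $y$ and $y'$ lie in $W_R$ and satisfy
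$$\rho_R(y_s)=\mathrm{code}_R(j)\ne\mathrm{code}_R(j')=\rho_R(y'_s).$$

The first edge of $P$ has time at least $\min Q$, and $P$ ends by round $\max Q$. So $P$ has at most $|Q|\le|R|$ edges.

Consider an edge of $P$ between two inner nodes. If its time lies in $R^-$, then both endpoints have labels in $R^-$, and it leaves the level-$s$ component unchanged. Otherwise its time is less than $\min R$. It then adds to that component either zero, a unit vector, or an element of $U_{R'}$ for an earlier window $R'$ of level $s$. Lemma 4.2(3) now gives $\rho_R(y_s-y'_s)=0$, a contradiction. ∎

*Proof of Lemma 4.1.* Nodes with $x=0$ are always alive, so there is an edge of time $T$.

For busyness, let $0\le t<T$. A node with an edge of time at least $t$ has label at least $t$ and is alive in round $t$. If its label exceeds $t$, it has a child of label $t$. If its label equals $t$, the given edge has time exactly $t$.

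Isolation follows from Lemma 4.3(b) with $J=\{t\}$ when $t<T$, and from Lemma 4.3(a) when $t=T$.

The number of nodes is at most $(T+2)^{r+1}\,2^{4h^2r}$. This is at most $2^{5h^2r}$, because $(2h+1)(r+1)\le h^2r$ for $h\ge3$.

For the diameter, any node $(j,z,x)$ reaches $(j,z,0)$ along at most $4h^2r$ edges of time $-1$. If $i$ lies in phase $p$, then $(i,z,0)$ is a child of $(z_p,z,0)$. At most $r$ further steps therefore lead to a node with $x=0$ and label $T$ or $T+1$. Any two such nodes are within distance two. So the diameter is at most $2(4h^2r+r)+2\le10h^2r$. ∎

*Proof of Theorem 1.1.* Let $h$ be maximal with $5h^22^h\le N$. Then $r=2^h=\Omega(N/\log^2N)$, and the trap of Lemma 4.1 has at most $n/c$ nodes.

Replace each node by at least $c$ copies with the same label, so that there are exactly $n$ nodes. Replace each edge by a complete bipartite graph. Temporal paths in the new graph project to temporal paths in the old one, so we obtain an $(r^2,c)$-trap. Its diameter is at most $10h^2r\le2\log n$. Now apply Lemma 3.2, with $u$ and $v$ the endpoints of an edge of time $T$. ∎

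**Remark.** The same traps delay every algorithm, even a randomized one, that leaves the choice of a new neighbor to an adversary, as the gossip template of [8] does. In round $t$ the adversary supplies an edge of time $t$ whenever the caller has one.

## 5 Short Messages Make Deterministic Gossip Slow

In this section we prove Theorem 1.3. We take two disjoint chains of dense layers and show that edges can be inserted between their first layers without anyone nearby noticing.

The last layers are too far away to be heard in time, so their edges act as noise. With short messages, a node cannot learn which of its neighbors lie in the previous layer and which in the next. This lets the noise travel back along the chain. Formally, the probability of a transcript is close to a low-degree polynomial in the inserted edges. Such a polynomial cannot vanish everywhere except on the empty edge set.

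We choose $\gamma$ small, so $n/T^4$ exceeds any constant we need.

### 5.1 Networks and Transcripts

There are $2T+2$ *layers* $L_0,\dots,L_T$ and $L'_0,\dots,L'_T$. Each layer has a *leader* with a fixed identifier. The source is the leader of $L_0$. All other nodes are *ordinary*, and the symbols $L_i,L_i'$ denote the sets of ordinary nodes in the layers.

Each ordinary node is placed independently. It goes to $L_i$ with probability $q_i$ and to $L_i'$ with probability $q_i$, where
$$q_1=\dots=q_T=q,\qquad q_0=\frac q{20\sqrt T},\qquad 2\sum_{i=0}^Tq_i=1.$$
Note that $q\ge1/(3T)$.

Every leader is adjacent to all ordinary nodes of its layer and to the leaders of the neighboring layers in its own chain. All other edges are *optional*. They are the pairs in $L_{i-1}\times L_i$ and $L'_{i-1}\times L'_i$ for $1\le i\le T$, and the *middle edges* $L_0\times L'_0$. We give each optional edge a variable that is $+1$ if the edge is absent and $-1$ if it is present. If some middle edge is present, the network is connected and a node of $L'_0$ is at distance two from the source.

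In the *muted run*, all nodes of the two last layers, including their leaders, make no calls and send only empty messages. All other nodes follow the algorithm for $T$ rounds. Wherever the algorithm is undefined, we extend it arbitrarily within the limits of the model.

The *transcript* of an unmuted node lists its calls, each with its round, direction, partner and both messages. We encode transcripts in a prefix-free way with $O(B+\log n)$ bits per call and one extra bit. There are at most $nT$ calls, so the transcripts of a run have total length at most
$$M=O(nT(B+\log n)),$$
where we may assume $M\ge n\log(4n)$.

Let $v$ be an unmuted ordinary node of $L_i$. Its *inner* layer is $L_{i-1}$, or $L'_0$ if $i=0$. Its *outer* layer is $L_{i+1}$. Let $Y_v$ be the union of these two layers. The definitions for the second chain are symmetric.

For a possible transcript $\pi$, define $f_{v,\pi}:\{\pm1\}^{Y_v}\to\{0,1\}$ on the optional edges at $v$. Its value is $1$ exactly if both of the following hold:

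- All partners listed in $\pi$ are neighbors of $v$.
- Given the incoming calls and messages of $\pi$, the node $v$ produces exactly the outgoing calls and messages of $\pi$.

This function depends on $v$, $\pi$, the layer of $v$ and the set $Y_v$. *It does not depend on how $Y_v$ splits into the inner and outer layer.*

Fix the layers, and suppose some muted run has transcripts $(\pi_v)$. Another choice of optional edges gives the same transcripts if and only if $\prod_v f_{v,\pi_v}=1$, where the product is over the unmuted ordinary nodes. This follows by induction on the rounds, since the leaders have the same neighbors in both networks.

### 5.2 Choosing the Layers

We use the Fourier expansion $f(X)=\sum_S\hat f(S)\prod_{a\in S}X_a$. Put $q_{-1}=q_0$, and define
$$R_i=\sum_{j=i}^T\frac1{q_{j-1}q_j}\quad(0\le i\le T),\qquad\theta_i=\frac{R_i}{R_{i+1}}\quad(0\le i<T),\qquad\theta_T^{-1}=0.$$
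One can think of $R_i$ as the resistance of the remaining chain. For $0\le i<T$ we have
$$q_{i-1}(\theta_i-1)=\frac1{q_iR_{i+1}}=q_{i+1}(1-\theta_{i+1}^{-1}).\tag{1}$$
Moreover, $1/(\theta_0-1)=q_0^2R_1\le\frac1{20}+\frac1{400}<\frac1{17}$, so $\theta_0\ge18$.

For $v\in L_i\cup L_i'$ with $i<T$, define
$$\Phi(v,\pi)=\sum_{S\subseteq Y_v}\hat f_{v,\pi}(S)^2\,\theta_i^{|S^{\rm in}|}\,(\theta_{i+1}^{-1})^{|S^{\rm out}|}.$$
Here $S^{\rm in}$ and $S^{\rm out}$ are the parts of $S$ in the inner and outer layer, and $0^0=1$. For all other nodes put $\Phi(v,\pi)=0$.

**Lemma 5.1.** *The layers can be chosen so that $|L_0||L'_0|=\Omega(n^2/T^3)$ and $\Phi(v,\pi)\le4n\,2^{|\pi|}$ for all $v$ and $\pi$.*

*Proof.* Condition on the layer of $v$, with index $i<T$, and on $Y_v$. This fixes $f_{v,\pi}$. Each element of $Y_v$ is now inner with probability $q_{i-1}/(q_{i-1}+q_{i+1})$, independently of the others. By (1), its expected weight is
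$$\frac{q_{i-1}\theta_i+q_{i+1}\theta_{i+1}^{-1}}{q_{i-1}+q_{i+1}}=1.$$
Parseval's identity therefore gives $\mathbb E\,\Phi(v,\pi)\le1$.

By Kraft's inequality, $\sum_v\sum_\pi2^{-|\pi|}\Phi(v,\pi)$ has expectation at most $n$. With probability at least $3/4$ it is at most $4n$, and then so is each of its terms.

The sizes $|L_0|$ and $|L'_0|$ are binomial with mean at least $n/(120T^{3/2})$, which exceeds any constant we need. By Chebyshev's inequality, both are at least half their mean with probability at least $3/4$. So the two events occur together for some choice of layers. ∎

### 5.3 Hiding the Middle Edges

Fix layers as in Lemma 5.1, and let $m=|L_0||L'_0|$. Let $X\in\{\pm1\}^m$ describe the middle edges, so that $X=\mathbf 1$ means that none is present. Choose all other optional edges uniformly at random.

There are at most $2^M$ tuples of transcripts. So for $X=\mathbf 1$, the muted run produces some tuple $(\pi_v)$ with probability $p_0\ge2^{-M}$. Fix this tuple. It contains no call along a middle edge.

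For general $X$, let $p(X)$ be the probability that the muted run produces the same tuple. Given $X$, the two chains have independent edges. Hence $p=gg'$, where
$$g(X)=\mathbb E\prod_{v\in L_0\cup\dots\cup L_{T-1}}f_{v,\pi_v}$$
and $g'$ is the corresponding function for the second chain.

**Lemma 5.2.** *We have $\sum_S\theta_0^{|S|}\hat g(S)^2\le\prod_{v\in L_0\cup\dots\cup L_{T-1}}\Phi(v,\pi_v)$, and likewise for $g'$.*

*Proof.* Let $Z_0=X$, and for $i\ge1$ let $Z_i$ be the variables of $L_{i-1}\times L_i$. Put $F_i(Z_i,Z_{i+1})=\prod_{v\in L_i}f_{v,\pi_v}$. The factors of $F_i$ depend on disjoint sets of variables, so
$$\sum_{S,S'}\hat F_i(S,S')^2\,\theta_i^{|S|}(\theta_{i+1}^{-1})^{|S'|}=\prod_{v\in L_i}\Phi(v,\pi_v).\tag{2}$$

Define $g_T=1$ and $g_i(Z_i)=\mathbb E_{Z_{i+1}}[F_i\,g_{i+1}]$. Then $g_0=g$, and
$$\hat g_i(S)=\sum_{S'}\hat F_i(S,S')\,\hat g_{i+1}(S').$$
Write $\Psi_i=\sum_S\theta_i^{|S|}\hat g_i(S)^2$. For $i=T-1$ only $S'=\emptyset$ contributes, and $\Psi_{T-1}$ equals (2). For $i<T-1$, the Cauchy–Schwarz inequality gives
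$$\hat g_i(S)^2\le\Psi_{i+1}\sum_{S'}\hat F_i(S,S')^2\,\theta_{i+1}^{-|S'|}.$$
Multiplying by $\theta_i^{|S|}$ and summing over $S$ yields $\Psi_i\le\Psi_{i+1}\prod_{v\in L_i}\Phi(v,\pi_v)$. The lemma follows by induction. ∎

**Lemma 5.3.** *There is an $X\ne\mathbf 1$ with $p(X)>0$.*

*Proof.* Write $\|f\|=\sum_S3^{|S|}|\hat f(S)|$. This norm is submultiplicative, because $|S\triangle S'|\le|S|+|S'|$. By the Cauchy–Schwarz inequality,
$$\|g\|\le\Big(\sum_S18^{|S|}\hat g(S)^2\Big)^{1/2}\Big(\sum_S2^{-|S|}\Big)^{1/2},$$
and the last sum equals $(3/2)^m$. The same holds for $g'$. Since $\theta_0\ge18$, Lemmas 5.1 and 5.2 give
$$\|p\|\le\|g\|\,\|g'\|\le(3/2)^m\big((4n)^n2^M\big)^{1/2}\le(3/2)^m\,2^M.$$

Suppose $p$ vanishes everywhere except at $\mathbf 1$. Then $p=p_0\prod_a(1+X_a)/2$, and so $\|p\|=p_02^m\ge2^{m-M}$. The two bounds together give $(4/3)^m\le2^{2M}$. But $m=\Omega(n^2/T^3)$ and $M=O(\gamma n^2/T^3)$. This is impossible for small $\gamma$. ∎

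*Proof of Theorem 1.3.* By Lemma 5.3 there is a network with at least one middle edge whose muted run produces $(\pi_v)$. That run calls no middle edge.

Compare it with the true run on the same network. Adjacent nodes have layer indices that differ by at most one. By induction on $t$, every node with index at most $T-1-t$ is in the same state in both runs after $t$ rounds. In particular, the nodes of $L_0$ and $L'_0$ make the same calls in both runs during the first $T$ rounds.

So the true run calls no middle edge either. The network is connected and has a node of $L'_0$ at distance two from the source, but no path of called edges leads to it. ∎

## 6 Conclusion

We showed that Haeupler's algorithm is within a factor of $O((\log\log n)^4)$ of the fastest deterministic blind algorithm. We also showed that its message size is within a polylogarithmic factor of the best possible for any deterministic algorithm with polylogarithmic running time.

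The main remaining question is whether a deterministic algorithm with long messages can be polynomially faster by reading the identifiers of neighbors it has not heard from. Our traps do not exclude this. Their children have many parents, and parents that know their neighbors' identifiers can agree to call distinct nodes. It would be interesting to know whether such coordination helps on every network.

For message size, we would like to extend Theorem 1.3 to randomized algorithms. Lemma 5.3 only provides one fooling input, which may have very small probability. We would also like to extend it to global broadcast. The networks in Section 5 have diameter $\Theta(T)$, so our proof does not give a bound for networks of small diameter.
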